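\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[left=2.65cm,right=2.65cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremprime}{Theorem 1.1$'$}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\de}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dz}{\,\mathrm{d}z}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\leq}{\leqslant}
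\renewcommand{\geq}{\geqslant}

\title[A short proof of the confinement of multiple vortices]{A short proof of the long time confinement of multiple concentrated vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Meyer's theorem that nearly circular concentrated vortices in a two-dimensional ideal fluid stay confined for algebraically long times, provided that their centers stay apart. A reflection argument replaces the quantitative Riesz inequality, and a single barrier functional replaces the hierarchy of higher moments. The proof also removes the logarithmic losses in the time scale, the restriction on the exponent of the energy defect, and the quantitative $L^\infty$-bound on the vorticity.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega$ be the plane or a bounded, simply connected, sufficiently smooth planar domain. The vorticity $\omega$ of an ideal incompressible fluid in $\Omega$ solves
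\begin{equation}\label{Euler}
\de_t\omega+u\cdot\nabla\omega=0,\qquad u(x)=\int_\Omega\nabla_x^\perp G(x,y)\,\omega(y)\dy,
\end{equation}
where $\nabla^\perp=(\de_2,-\de_1)$ and
\[
G(x,y)=\Gamma(x-y)+\gamma(x,y),\qquad \Gamma(z)=-\frac1{2\pi}\log|z|,
\]
is the Dirichlet Green's function. Its regular part $\gamma$ is smooth on $\Omega\times\Omega$, symmetric and harmonic in each variable, and it vanishes if $\Omega=\R^2$.

For bounded, compactly supported initial data, \eqref{Euler} has a unique global solution \cite{Yudovich}. The velocity is bounded, continuous and log-Lipschitz in space, and the vorticity is transported by its flow $\Phi_t$, which consists of area-preserving homeomorphisms. The energy $\iint G(x,y)\omega(x)\omega(y)\dx\dy$ is conserved, and so is $\int|x|^2\omega\dx$ if $\Omega=\R^2$. See \cite{MB,MPbook} for these classical facts.

We consider data made up of $n$ small vortices. Keeping the numbering of the assumptions in \cite{Meyer}, we require that for some points $Y_i^0$ and a small $\eps>0$
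\begin{align}
&\omega^0=\sum_{i=1}^n\omega_i^0,\qquad \omega_i^0\in L^\infty(\Omega),\label{A1}\tag{A1}\\
&\supp\omega_i^0\subset B_{N_1\eps}(Y_i^0),\label{A2}\tag{A2}\\
&\int_\Omega\omega_i^0\dx=a_i\neq0.\label{A3}\tag{A3}
\end{align}
The vortices at time $t$ and their centers of mass are
\[
\omega_i^t:=\omega_i^0\circ\Phi_t^{-1},\qquad X_i(t):=\frac1{a_i}\int_\Omega x\,\omega_i^t(x)\dx.
\]
If the vortices stay small, then their centers should almost solve the point vortex system $X_i'=u_i^p(X_i)$, where
\begin{equation}\label{pvs}
u_i^p(x):=\sum_{j=1}^na_j\nabla_x^\perp G_{ij}(x,X_j),\qquad G_{ij}:=\begin{cases}G&\text{if }i\neq j,\\ \gamma&\text{if }i=j.\end{cases}
\end{equation}

Rigorous results of this kind go back to Marchioro and Pulvirenti \cite{MP83,MP93}. For general configurations, Butt\`a and Marchioro \cite{BM} obtained confinement for times of order $|\log\eps|$. Algebraic time scales are known for special configurations \cite{BM,DI,Donati}. For a single vortex of one sign in the plane, Iftimie, Sideris and Gamblin \cite{ISG} bounded the growth of the support by $(t\log t)^{1/4}$, and Cao, Fan and Wang \cite{CFW} recently removed the logarithm. Cao and Wang \cite{CW} control most of the mass, but not the support, for all times, for one nearly radial vortex or a pair of opposite signs near a strict local minimum of the Kirchhoff--Routh function.

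Meyer \cite{Meyer} reached algebraic time scales for arbitrary separated configurations of nearly circular vortices. Our aim is a short, self-contained proof of his theorem.

Closeness to a circular vortex is measured by the logarithmic energy
\[
\E(f):=\iint_{\R^2\times\R^2}\Gamma(x-y)f(x)f(y)\dx\dy,
\]
with functions on $\Omega$ extended by zero. For $f\geq0$, let $f^*$ be the radial nonincreasing function which is equimeasurable with $f$. It has the largest energy of all rearrangements of $f$. The remaining assumptions of \cite{Meyer} on the data are
\begin{align}
&\|\omega_i^0\|_{L^\infty}\leq N_2\eps^{-2},\label{A4}\tag{A4}\\
&\omega_i^0/a_i\geq0,\label{A5}\tag{A5}\\
&\E(|\omega_i^0|^*)-\E(\omega_i^0)\leq N_3\eps^\beta,\label{A6}\tag{A6}
\end{align}
with $\beta>\frac23$. We will not use \eqref{A4}, and we allow every $\beta>0$. Finally, for a fixed $b>0$, the separation condition at time $t$ is
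\begin{equation}
|X_i(t)-X_j(t)|\geq b\quad\text{for all }i\neq j,\qquad \dist(X_i(t),\de\Omega)\geq b\quad\text{for all }i.\label{A7}\tag{A7}
\end{equation}

\begin{theorem}\label{T1}
Let $\beta>0$ and $\alpha:=\min(1,\frac\beta2)$. There are $C_0,\eps_0>0$, depending only on $\Omega,n,b,N_1,N_3,\beta,a_1,\dots,a_n$, with the following property. Assume \eqref{A1}--\eqref{A3}, \eqref{A5} and \eqref{A6} with $\eps\leq\eps_0$, and set
\begin{equation}\label{thm time}
T:=C_0\eps^{-\alpha}.
\end{equation}
If $t\in[0,T]$ and \eqref{A7} holds on $[0,t]$, then for all $i$
\begin{align}
\diam\supp\omega_i^t&\lesssim\eps^{\min(1,\frac\beta2)}(1+t)^{\frac12}+\eps^{\frac12+\frac\beta8}(1+t)^{\frac14},\label{thm diam}\\
\bigl|X_i'(t)-u_i^p(X_i(t))\bigr|&\lesssim\eps^{\min(4,2\beta)}(1+t)+\eps^{2+\frac\beta2}.\label{thm vel}
\end{align}
\end{theorem}

This contains \cite[Thm.\ 1.1]{Meyer}, where \eqref{thm diam} and \eqref{thm vel} are obtained up to a constant multiple of the time
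\[
\begin{array}{ll@{\qquad\quad}ll}
\eps^{-1}|\log\eps|^{-\frac12}&\text{if }\beta>2,&\eps^{-1}|\log\eps|^{-\frac23}&\text{if }\beta=2,\\[3pt]
\eps^{-\frac\beta2}|\log\eps|^{-\frac12}&\text{if }\frac45<\beta<2,&\eps^{-(3\beta-2)}&\text{if }\frac23<\beta<\frac45.
\end{array}
\]
Each of these is $o(\eps^{-\alpha})$. As in \cite[Thm.\ 1.1$'$]{Meyer}, separation propagates by itself for positive vortices in the plane.

\begin{theoremprime}
In the setting of Theorem \ref{T1}, let $\Omega=\R^2$ and $a_1,\dots,a_n>0$, and assume \eqref{A7} only at time $0$. Then \eqref{thm diam} and \eqref{thm vel} hold on all of $[0,T]$, where all constants may now also depend on $X_1(0),\dots,X_n(0)$.
\end{theoremprime}

\subsection{A mean value property for almost maximizers of the interaction energy}
The Riesz rearrangement inequality \cite[Thm.\ 3.7]{LL} says in particular that
\begin{equation}\label{Riesz}
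\iint k(x-y)f(x)f(y)\dx\dy\leq\iint k(x-y)f^*(x)f^*(y)\dx\dy
\end{equation}
if $f\geq0$ is integrable and $k\geq0$ is radial, nonincreasing and tends to zero at infinity. Quantitative versions bound the distance from $f$ to a translate of $f^*$ by the energy defect; see for instance Burchard and Chambers \cite{BC} and Yan and Yao \cite{YY}. The proof in \cite{Meyer} rests on an extension of the Wasserstein estimate of \cite{YY}.

The dynamics require less. Seen from outside, a vortex is only tested against harmonic functions, and on these a radial density acts as a Dirac mass. So it suffices to show that a small energy defect implies an approximate mean value property. This needs no input other than \eqref{Riesz}.

\begin{theorem}\label{T2}
Let $\eps,\delta,R>0$ satisfy $\ell:=8\eps+40\delta R\leq R/2$. Let $\rho$ be a bounded probability density on $\R^2$ with
\[
\int y\,\rho(y)\dy=0,\qquad\supp\rho\subset B_{2R},\qquad|\{\rho>0\}|\leq\pi\eps^2,\qquad\E(\rho^*)-\E(\rho)\leq\delta.
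\]
Then
\begin{equation}\label{tail}
\int_{|y|>\ell}\rho\dy\leq10\delta.
\end{equation}
Moreover, if $r\in[\ell,2R]$ and $h$ is harmonic in a neighborhood of $B_r$, then
\begin{equation}\label{mvp}
\left|\int_{B_r}\bigl(h(y)-h(0)-\nabla h(0)\cdot y\bigr)\rho(y)\dy\right|\leq C\bigl(\eps^2\delta^{\frac12}+\delta R^2\bigr)\sup_{B_r}|\mathrm D^2h|
\end{equation}
with an absolute constant $C$.
\end{theorem}

\begin{remark}
The tail bound \eqref{tail} and its proof are a reduced form of Step 1 in \cite[Section 2]{Meyer}. For \eqref{mvp} we use polarization, a classical tool for rearrangement inequalities \cite{BT}, and keep its remainder term. Reflections also enter the stability proof of \cite{BC}, through reflection positivity.
\end{remark}

\subsubsection{Organization and notation}
Section \ref{sec2} contains the proof of Theorem \ref{T2}. Section \ref{sec3} begins with the strategy for Theorems \ref{T1} and 1.1$'$ and its relation to earlier arguments, and then gives their proofs.

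All balls are closed, and $B_r=B_r(0)$. We write $g_\pm=\max(\pm g,0)$. Both $A\lesssim B$ and $A=O(B)$ mean $|A|\leq CB$. The constant $C$ is absolute in Section \ref{sec2}, and elsewhere depends only on the parameters listed in Theorem \ref{T1}. The time variable is often omitted.

\section{Proof of Theorem \ref{T2}}\label{sec2}
We first locate the bulk of $\rho$. We then show that the bulk is almost symmetric about every line through the origin, and finally we average over these lines. Write $q:=\eps^2\delta^{1/2}+\delta R^2$.

\smallskip
\textbf{Step 1.} Split the kernel as
\[
2\pi\Gamma(z)=-\log(2\eps)+\log_+\frac{2\eps}{|z|}-\log_+\frac{|z|}{2\eps}.
\]
The inequality \eqref{Riesz} applies to the second term. The third does not contribute to $\E(\rho^*)$, since $\supp\rho^*\subset B_\eps$. Hence every compactly supported rearrangement $\tilde\rho$ of $\rho$ satisfies
\begin{equation}\label{far pairs}
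0\leq\iint\log_+\Bigl(\frac{|x-y|}{2\eps}\Bigr)\tilde\rho(x)\tilde\rho(y)\dx\dy\leq2\pi\bigl(\E(\rho^*)-\E(\tilde\rho)\bigr).
\end{equation}
For $\tilde\rho=\rho$ this gives $\iint_{|x-y|>4\eps}\rho(x)\rho(y)\dx\dy\leq\frac{2\pi}{\log2}\delta\leq10\delta$. So there is an $x_0\in B_{2R}$ with $\int_{|y-x_0|>4\eps}\rho\dy\leq10\delta$. As $\rho$ is centered,
\[
|x_0|\leq\int|x_0-y|\rho(y)\dy\leq4\eps+40\delta R.
\]
Thus $B_{4\eps}(x_0)\subset B_\ell$, which proves \eqref{tail}.

\smallskip
\textbf{Step 2.} Fix a unit vector $e$. Let $\Pi:=\{y\cdot e>0\}$, let $\sigma y:=y-2(y\cdot e)e$ be the reflection in $\de\Pi$, and set $g:=\rho-\rho\circ\sigma$. We claim that
\begin{equation}\label{asym}
\ell\int_{\Pi\cap B_\ell}(y\cdot e)|g(y)|\dy\lesssim q.
\end{equation}
The energy of $\rho$ is the sum of the energies of its even and odd parts with respect to $\sigma$. The odd part is $g/2$, and
\[
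\E(g/2)=\frac1{4\pi}\iint_{\Pi\times\Pi}L(x,y)g(x)g(y)\dx\dy,
\]
where
\[
L(x,y):=\log\frac{|x-\sigma y|}{|x-y|}=\frac12\log\Bigl(1+\frac{4(x\cdot e)(y\cdot e)}{|x-y|^2}\Bigr)\geq0.
\]
Let $\tilde\rho$ be the polarization of $\rho$, obtained by exchanging the values at $y$ and $\sigma y$ whenever $y\in\Pi$ and $g(y)<0$. This rearrangement keeps the even part and replaces $g$ by $|g|$ on $\Pi$. Since $\E(\tilde\rho)\leq\E(\rho^*)$ by \eqref{far pairs}, we get
\[
\delta\geq\E(\tilde\rho)-\E(\rho)=\frac1\pi\iint_{\Pi\times\Pi}L(x,y)g_+(x)g_-(y)\dx\dy.
\]
For $x,y\in\Pi\cap B_\ell$ we have $L(x,y)\geq(x\cdot e)(y\cdot e)/(4\ell^2)$, because $|x-y|\leq2\ell$ and $\log(1+\lambda)\geq\lambda/2$ on $[0,1]$. The numbers $\mu_\pm:=\int_{\Pi\cap B_\ell}(y\cdot e)g_\pm\dy$ therefore satisfy $\mu_+\mu_-\leq4\pi\ell^2\delta$. Their difference is small because $\rho$ is centered: by \eqref{tail},
\[
|\mu_+-\mu_-|=\left|\int_{B_\ell}(y\cdot e)\rho\dy\right|=\left|\int_{|y|>\ell}(y\cdot e)\rho\dy\right|\leq20\delta R.
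\]
From $(\mu_++\mu_-)^2=(\mu_+-\mu_-)^2+4\mu_+\mu_-$ we obtain $\ell(\mu_++\mu_-)\lesssim\ell\delta R+\ell^2\delta^{1/2}$. This is \eqref{asym}, as $\ell\leq R$, $\ell^2\lesssim\eps^2+\delta^2R^2$ and $\delta\leq1$.

\smallskip
\textbf{Step 3.} To prove \eqref{mvp}, we may assume that $h(0)=0$, $\nabla h(0)=0$ and $|\mathrm D^2h|\leq1$ on $B_r$. Then $|h|\leq2R^2$ on $B_r$, so $B_r\setminus B_\ell$ contributes at most $20\delta R^2$ by \eqref{tail}. On $B_\ell$ we have $|\nabla h|\leq\ell$, hence $|h(y)-h(\sigma y)|\leq2\ell|y\cdot e|$, and \eqref{asym} gives
\[
\left|\int_{B_\ell}(h-h\circ\sigma)\rho\dy\right|=\left|\int_{\Pi\cap B_\ell}(h-h\circ\sigma)g\dy\right|\lesssim q.
\]
Now average over $e$ in the unit circle. For fixed $y$, the point $\sigma y$ is then uniformly distributed on the circle of radius $|y|$, so the average of $h(\sigma y)$ is $h(0)=0$. We conclude that $|\int_{B_\ell}h\rho\dy|\lesssim q$.\qed

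\section{Proof of Theorems \ref{T1} and \texorpdfstring{1.1$'$}{1.1'}}\label{sec3}

\subsection{Setup and outline of the argument}\label{outline}
The total energy defect and the point vortex Hamiltonian are
\[
\D(t):=\sum_{i=1}^n\bigl(\E(|\omega_i^0|^*)-\E(\omega_i^t)\bigr),\qquad\Ham(X):=\sum_{i,j=1}^na_ia_jG_{ij}(X_i,X_j).
\]
Each summand of $\D$ is nonnegative, as in \eqref{far pairs}, and $\D(0)\leq nN_3\eps^\beta$.

We work with three constants: a time horizon $\tau\geq1$, a radius $R>0$, and a bound $\delta>0$ for the defect. Errors will be measured by
\[
q:=\eps^2\delta^{\frac12}+\delta R^2.
\]
The constants will be chosen in Section \ref{sec choice} so that
\begin{equation}\label{B1}\tag{B1}
\frac\eps R+\tau R^2+\frac{\tau q}{R^4}+\frac{\D(0)+\tau q}{\delta}\leq c_0.
\end{equation}
Here $c_0\in(0,1)$ is small and depends only on the parameters in Theorem \ref{T1}. The implicit constants in Sections \ref{outline}--\ref{sec barrier} do not depend on $c_0,\tau,R,\delta$. Our bootstrap hypothesis, for some $t_1\in[0,\tau]$, is that
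\begin{equation}\label{B2}\tag{B2}
\text{\eqref{A7} holds},\qquad\D(t)\leq\delta,\qquad\supp\omega_i^t\subset B_{2R}(X_i(t))\qquad\text{for all $i$ and all $t\in[0,t_1]$}.
\end{equation}
The following two lemmas improve the last two conditions.

\begin{lemma}\label{L energy}
Under \eqref{B1} and \eqref{B2}, we have on $[0,t_1]$
\[
|X_i'-u_i^p(X_i)|\lesssim q,\qquad|\Ham(X(t))-\Ham(X(0))|\lesssim\tau q,\qquad\D(t)\leq\delta/2.
\]
\end{lemma}

\begin{lemma}\label{L support}
Under \eqref{B1} and \eqref{B2}, we have $\supp\omega_i^t\subset B_{7R/4}(X_i(t))$ for all $i$ and $t\in[0,t_1]$.
\end{lemma}

Two ideas in their proofs are Meyer's \cite{Meyer}. The first is to control $\D$ through the almost conserved quantity $\Ham(X)$, using harmonicity to estimate the errors. The second is to measure the distance to $X_i$ by the stream function of the point vortices in the moving frame, which cancels the external strain.

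For Lemma \ref{L support} we depart from \cite{Meyer}, which follows \cite{ISG} in estimating moments up to order $|\log\eps|$ and then interpolating with \eqref{A4}. We instead surround the vortex by a slowly expanding barrier, and integrate the reciprocal of the gap to the barrier against the vorticity. This one integral controls both its own growth and the velocity of the first particle that could reach the barrier.

The integral may be seen as a closed form of the generating polynomials of moments which Cao, Fan and Wang \cite{CFW} evaluate along a moving curve in the case of a single vortex. Their observation that keeping the quadratic structure avoids logarithmic losses motivated our argument. The method is also analogous to following the Stieltjes transform along characteristics to locate the edge of Dyson Brownian motion; see e.g.\ \cite{AH}.

\subsection{Estimates on the velocity}\label{sec prep}
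By \eqref{B1}, the quantities $\eps/R$, $R$, $q$ and $\delta\leq q/R^2$ are as small as we wish if $c_0$ is small. In particular we may assume $2R\leq b/4$. By \eqref{A7}, on $B_{b/4}(X_i)\times B_{b/4}(X_j)$ the function $G_{ij}$ is harmonic in each variable, and its derivatives of orders one to three are $O(1)$.

At each time $t\leq t_1$, Theorem \ref{T2} applies to
\[
\rho_i(z):=a_i^{-1}\omega_i^t(X_i(t)+z),
\]
with $N_1\eps$ and $\delta/a_i^2$ in place of $\eps$ and $\delta$. With $A:=\{R/2<|z|\leq2R\}$, the bound \eqref{tail} gives
\begin{equation}\label{mass}
\int_A\rho_i\dz\leq m:=10\delta\max_ja_j^{-2}.
\end{equation}
Taking $r=2R$ in \eqref{mvp}, we find for $h$ harmonic near $B_{2R}(X_i)$ that
\begin{equation}\label{dirac}
\left|\int h\,\omega_i\dx-a_ih(X_i)\right|\lesssim q\sup_{B_{2R}(X_i)}|\mathrm D^2h|.
\end{equation}
Next let $K:=\nabla^\perp\Gamma$, an odd kernel with $|K(z)|=1/(2\pi|z|)$. For $|z|\geq3R/4$, the components of $h=K(z-\cdot)$ are harmonic near $B_{R/2}$, with $|\mathrm D^kh|\lesssim R^{-1-k}$ on this ball for $k\leq2$. By \eqref{mass}, the restriction of $\rho_i$ to $B_{R/2}$ has mass $1+O(\delta)$ and first moment $O(\delta R)$. So \eqref{mvp} with $r=R/2$ yields
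\begin{equation}\label{core}
\left|\int_{B_{R/2}}K(z-y)\rho_i(y)\dy-K(z)\right|\lesssim\frac\delta R+\frac q{R^3}\lesssim\frac q{R^3}\qquad\text{for }|z|\geq\tfrac34R.
\end{equation}
Finally, $u=K*\omega_i+\sum_j\int\nabla_x^\perp G_{ij}(\cdot,y)\omega_j(y)\dy$. Applying \eqref{dirac} in the variable $y$, we get
\begin{equation}\label{outer}
u=K*\omega_i+u_i^p+O(q)\qquad\text{on }B_{2R}(X_i).
\end{equation}

\subsection{Proof of Lemma \ref{L energy}}
We have $a_iX_i'=\int u\,\omega_i\dx$, and $\int(K*\omega_i)\omega_i\dx=0$ since $K$ is odd. The components of $u_i^p$ are harmonic near $B_{2R}(X_i)$, so \eqref{outer} and \eqref{dirac} give $X_i'=u_i^p(X_i)+O(q)$. In particular $|X_i'|\lesssim1$.

By the symmetry of $G$ and $\gamma$,
\[
\nabla_{X_i}\Ham=2a_i\sum_ja_j\nabla_xG_{ij}(X_i,X_j).
\]
This vector is $O(1)$ and orthogonal to $u_i^p(X_i)$. Hence $\frac{\mathrm d}{\mathrm dt}\Ham(X)=O(q)$, which proves the second estimate.

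By \eqref{dirac}, used once in each variable, the conserved energy of the fluid equals
\[
\sum_i\E(\omega_i^t)+\sum_{i,j}\iint G_{ij}(x,y)\omega_i^t(x)\omega_j^t(y)\dx\dy=\sum_i\E(|\omega_i^0|^*)-\D(t)+\Ham(X(t))+O(q).
\]
Comparing the times $0$ and $t$, we get $\D(t)\leq\D(0)+C\tau q$. By \eqref{B1} this is at most $\delta/2$ if $c_0$ is small.\qed

\subsection{Proof of Lemma \ref{L support}}\label{sec barrier}
Fix $i$ and write $\rho=\rho_i$. In the coordinate $z=x-X_i(t)$, the density $\rho$ and its support are transported by the velocity $v(t,z):=u(t,X_i+z)-X_i'$, whose trajectories are $C^1$.

\smallskip
\textbf{Step 1. The barrier.} For $z\in B_{2R}$ let
\[
\varphi(t,z):=\sum_ja_j\bigl(G_{ij}(X_i+z,X_j)-G_{ij}(X_i,X_j)-\nabla_xG_{ij}(X_i,X_j)\cdot z\bigr),
\]
so that $\nabla^\perp\varphi=u_i^p(X_i+z)-u_i^p(X_i)$. By \eqref{outer}, Lemma \ref{L energy} and \eqref{core},
\begin{equation}\label{v split}
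v(z)=\nabla^\perp(a_i\Gamma+\varphi)(z)+a_i\int_AK(z-y)\rho(y)\dy+O\Bigl(\frac q{R^3}\Bigr)\qquad\text{for }\tfrac34R\leq|z|\leq2R.
\end{equation}
We define two functions which are constant along the streamlines of the first term:
\[
p:=R^{-2}\exp\Bigl(-\frac{4\pi}{a_i}(a_i\Gamma+\varphi)\Bigr)=\frac{|z|^2}{R^2}\,e^{-4\pi\varphi/a_i},\qquad s:=\bigl((p-1)_+\bigr)^2.
\]
(The function $R\sqrt p$ is the modified distance $d_i$ of \cite{Meyer}.) Taylor's formula and $|X_j'|\lesssim1$ show that $|\varphi|+|\de_t\varphi|\lesssim R^2$, $|\nabla\varphi|\lesssim R$ and $|\mathrm D^2\varphi|\lesssim1$ on $B_{2R}$. Consequently
\[
p=\bigl(1+O(R^2)\bigr)\frac{|z|^2}{R^2},\qquad|\de_tp|\lesssim R^2,\qquad|\nabla p|\lesssim R^{-1},\qquad|\mathrm D^2p|\lesssim R^{-2}.
\]
So $s$ is $C^1$ in $(t,z)$, and for $y,z\in B_{2R}$
\begin{equation}\label{s bounds}
|\de_ts|\lesssim R^2,\qquad|\nabla s|\lesssim R^{-1},\qquad|\nabla s(z)-\nabla s(y)|\lesssim R^{-2}|z-y|.
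\end{equation}
If $c_0$ is small, then $s=0$ near $B_{3R/4}$ and $s>2$ on $B_{2R}\setminus B_{7R/4}$.

Let $\dot s:=\de_ts+v\cdot\nabla s$ be the derivative of $s$ along trajectories. The first term of \eqref{v split} is orthogonal to $\nabla s$, and \eqref{B1} gives
\begin{equation}\label{rates}
R^2+\frac q{R^4}+\frac m{R^2}\lesssim\frac{c_0}\tau.
\end{equation}
Therefore
\begin{equation}\label{s dot}
\dot s(z)=a_i\nabla s(z)\cdot\int_AK(z-y)\rho(y)\dy+O\Bigl(\frac{c_0}\tau\Bigr)\qquad\text{for all }z\in B_{2R}.
\end{equation}

Set $\theta(t):=1+t/\tau\in[1,2]$. It suffices to show that $s<\theta$ on $\supp\rho$ for all $t\leq t_1$. At time $0$ we have $\supp\rho\subset B_{2N_1\eps}\subset B_{R/2}$, where $s=0$. Suppose for a contradiction that there is a first time $t_*\in(0,t_1]$ at which $s(t_*,z_*)=\theta(t_*)$ for some $z_*\in\supp\rho$.

\smallskip
\textbf{Step 2. The functional.} For $t<t_*$ define $f:=1/(\theta-s)$, which is at least $\frac12$ on $\supp\rho$, and
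\[
F(t):=\int\Bigl(f-\frac1\theta\Bigr)\rho\dz.
\]
The integrand is nonnegative and vanishes outside $A$. Thus $F(0)=0$, and by \eqref{mass}
\begin{equation}\label{I F}
\int_Af\rho\dz\leq F+m.
\end{equation}
We claim that $F\leq m$ on $[0,t_*)$. On compact subintervals of $[0,t_*)$, the function $f$ is bounded on the support, so we may differentiate along trajectories. The particles outside $A$ contribute nothing, and we obtain
\begin{equation}\label{F prime}
F'=\int_A\Bigl[\Bigl(\dot s-\frac1\tau\Bigr)f^2+\frac1{\tau\theta^2}\Bigr]\rho\dz\leq\int_A\Bigl(\dot s-\frac1\tau\Bigr)f^2\rho\dz+\frac m\tau.
\end{equation}
Let $V:=f^2\nabla s$. From $f(z)-f(y)=f(z)f(y)(s(z)-s(y))$, \eqref{s bounds} and $f\geq\frac12$, we get for $y,z\in\supp\rho$
\begin{align*}
|V(z)-V(y)|&\leq|f(z)^2-f(y)^2|\,|\nabla s(z)|+f(y)^2|\nabla s(z)-\nabla s(y)|\\
&\lesssim\frac{|z-y|}{R^2}f(z)f(y)\bigl(f(z)+f(y)\bigr).
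\end{align*}
Since $K$ is odd, this and \eqref{I F} imply
\begin{align*}
\left|\iint_{A\times A}V(z)\cdot K(z-y)\rho(y)\rho(z)\dy\dz\right|&=\frac12\left|\iint_{A\times A}\bigl(V(z)-V(y)\bigr)\cdot K(z-y)\rho(y)\rho(z)\dy\dz\right|\\
&\lesssim\frac{F+m}{R^2}\int_Af^2\rho\dz.
\end{align*}
Inserting \eqref{s dot} into \eqref{F prime}, we arrive at
\[
F'\leq\Bigl(C\,\frac{F+m}{R^2}+\frac{Cc_0}\tau-\frac1\tau\Bigr)\int_Af^2\rho\dz+\frac m\tau.
\]
If $c_0$ is small, then by \eqref{rates} the bracket is negative as long as $F\leq2m$. During this time $F(t)\leq mt/\tau\leq m$. So $F$ never reaches $2m$, and the claim follows.

\smallskip
\textbf{Step 3. The contact point.} At time $t_*$, define $f$ by the same formula, with the value $+\infty$ where $s=\theta$. Fatou's lemma, applied along trajectories, gives $F(t_*)\leq m$. Hence $\int_Af\rho\dz\leq2m$ at time $t_*$. For $y\in\supp\rho$, the bound on $\nabla s$ shows that
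\[
\frac1{f(y)}=s(z_*)-s(y)\lesssim\frac{|z_*-y|}R,\qquad\text{that is,}\qquad|K(z_*-y)|\lesssim\frac{f(y)}R.
\]
So \eqref{s dot} and \eqref{rates} give
\[
|\dot s(t_*,z_*)|\lesssim\frac1{R^2}\int_Af\rho\dy+\frac{c_0}\tau\lesssim\frac{c_0}\tau.
\]
But along the trajectory which arrives at $z_*$, the function $s-\theta$ is negative before $t_*$ and zero at $t_*$. This forces $\dot s(t_*,z_*)\geq\theta'=1/\tau$, a contradiction if $c_0$ is small.\qed

\subsection{Proof of Theorem \ref{T1}}\label{sec choice}
Fix $c_0$ so that both lemmas hold and $N_1c_0\leq1$. Let $t\leq T$ be such that \eqref{A7} holds on $[0,t]$. With a constant $\Lambda\geq1$ to be chosen, set
\[
\tau:=1+t,\qquad\delta:=\Lambda\bigl(\eps^\beta+\eps^4\tau^2\bigr),\qquad R:=\Lambda\bigl(\eps^\alpha\tau^{\frac12}+\eps^{\frac12+\frac\beta8}\tau^{\frac14}\bigr).
\]
We require $\eps_0^\alpha\leq C_0\leq\frac12$. Then $\kappa:=\eps^\alpha\tau\leq2C_0\leq1$, and so $\delta\leq2\Lambda\eps^{2\alpha}$. Using also $R^4\geq\Lambda^4(\eps^4\tau^2+\eps^{2+\beta/2}\tau)$ and $\frac12+\frac\beta8\geq\frac34\alpha$, we find
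\begin{gather*}
\frac\eps R\leq\frac1\Lambda,\qquad\frac{\D(0)}\delta\leq\frac{nN_3}\Lambda,\qquad\tau R^2\leq\Lambda^2\bigl(\kappa+\kappa^{\frac34}\bigr)^2,\\
\frac{\tau q}{R^4}=\frac{\tau\eps^2\delta^{\frac12}}{R^4}+\frac{\tau\delta}{R^2}\leq\Lambda^{-\frac72}+\frac2\Lambda,\qquad\frac{\tau q}\delta=\frac{\tau\eps^2}{\delta^{\frac12}}+\tau R^2\leq\Lambda^{-\frac12}+\tau R^2.
\end{gather*}
Thus \eqref{B1} holds if we choose first $\Lambda$ large and then $C_0$ small.

By \eqref{B1} and \eqref{A2}, the hypothesis \eqref{B2} holds for $t_1=0$. The defect $\D$ and the radii of the supports around the $X_i$ are continuous in time, so there is a largest $t_1\leq t$ for which \eqref{B2} holds. By Lemmas \ref{L energy} and \ref{L support} and continuity, $t_1=t$.

Hence $\diam\supp\omega_i^t\leq4R$, which is \eqref{thm diam}. Lemma \ref{L energy} and \eqref{B1} also give
\[
|X_i'(t)-u_i^p(X_i(t))|\lesssim q\leq\frac{R^4}\tau\lesssim\eps^{4\alpha}\tau+\eps^{2+\frac\beta2},
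\]
which is \eqref{thm vel}, as well as
\begin{equation}\label{H drift}
|\Ham(X(t))-\Ham(X(0))|\lesssim\tau q\leq\delta\lesssim\eps^{2\alpha}.
\end{equation}
This completes the proof.\qed

\subsection{Proof of Theorem \texorpdfstring{1.1$'$}{1.1'}}
As in \cite{Meyer}, we adapt the classical argument which excludes collisions of positive point vortices. If $2N_1\eps\leq1$, then Jensen's inequality gives, for all $t$,
\[
\sum_ia_i|X_i(t)|^2\leq\int|x|^2\omega^t\dx=\int|x|^2\omega^0\dx\leq\sum_ia_i\bigl(|X_i(0)|+1\bigr)^2.
\]
So all distances $|X_i(t)-X_j(t)|$ are bounded by a constant $d$, and every term of
\[
Q(t):=\sum_{i\neq j}a_ia_j\log\frac d{|X_i(t)-X_j(t)|}=2\pi\Ham(X(t))+\text{const}
\]
is nonnegative. Hence there is a $b'\in(0,b)$, independent of $\eps$, such that $Q(t)\leq Q(0)+1$ forces all the distances to be at least $2b'$.

Apply Theorem \ref{T1} with $b'$ in place of $b$. Suppose that there is a first time $t\leq T$ at which one of the distances equals $b'$. Then \eqref{H drift} holds at that time and gives $Q(t)\leq Q(0)+1$ for small $\eps$, a contradiction. So \eqref{A7} holds with $b'$ on all of $[0,T]$, and the theorem follows.\qed

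\begin{thebibliography}{99}

\bibitem{AH} A.~Adhikari and J.~Huang, Dyson Brownian motion for general $\beta$ and potential at the edge. \emph{Probab. Theory Related Fields} 178 (2020). arXiv:1810.08308.

\bibitem{BT} A.~Baernstein II and B.~A.~Taylor, Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space. \emph{Duke Math. J.} 43 (1976), 245--268.

\bibitem{BC} A.~Burchard and G.~R.~Chambers, Geometric stability of the Coulomb energy. \emph{Calc. Var. Partial Differential Equations} 54 (2015), 3241--3250.

\bibitem{BM} P.~Butt\`a and C.~Marchioro, Long time evolution of concentrated Euler flows with planar symmetry. \emph{SIAM J. Math. Anal.} 50 (2018), 735--760.

\bibitem{CFW} D.~Cao, J.~Fan and G.~Wang, An improved bound on the support diameter of nonnegative planar Euler vorticity. arXiv:2609.16869 (2026).

\bibitem{CW} D.~Cao and G.~Wang, Global persistence of nearly radial concentrated vortices in a bounded domain. arXiv:2609.00645 (2026).

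\bibitem{Donati} M.~Donati, Long-time confinement near special vortex crystals. arXiv:2410.14221 (2024).

\bibitem{DI} M.~Donati and D.~Iftimie, Long time confinement of vorticity around a stable stationary point vortex in a bounded planar domain. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 38 (2021), 1461--1485.

\bibitem{ISG} D.~Iftimie, T.~C.~Sideris and P.~Gamblin, On the evolution of compactly supported planar vorticity. \emph{Comm. Partial Differential Equations} 24 (1999), 1709--1730.

\bibitem{LL} E.~H.~Lieb and M.~Loss, \emph{Analysis}, 2nd ed. American Mathematical Society, 2001.

\bibitem{MB} A.~J.~Majda and A.~L.~Bertozzi, \emph{Vorticity and Incompressible Flow}. Cambridge University Press, 2002.

\bibitem{MP83} C.~Marchioro and M.~Pulvirenti, Euler evolution for singular initial data and vortex theory. \emph{Comm. Math. Phys.} 91 (1983), 563--572.

\bibitem{MP93} C.~Marchioro and M.~Pulvirenti, Vortices and localization in Euler flows. \emph{Comm. Math. Phys.} 154 (1993), 49--61.

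\bibitem{MPbook} C.~Marchioro and M.~Pulvirenti, \emph{Mathematical Theory of Incompressible Nonviscous Fluids}. Springer, 1994.

\bibitem{Meyer} D.~Meyer, Long time confinement of multiple concentrated vortices. arXiv:2506.01477 (2025).

\bibitem{YY} X.~Yan and Y.~Yao, Sharp stability for the interaction energy. \emph{Arch. Ration. Mech. Anal.} 246 (2022). arXiv:2008.07502.

\bibitem{Yudovich} V.~I.~Yudovich, Non-stationary flows of an ideal incompressible fluid. \emph{Zh. Vychisl. Mat. Mat. Fiz.} 3 (1963), 1032--1066.

\end{thebibliography}

\end{document}
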